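\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bits}{\{0,1\}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\bs}{\mathit{bs}}
\newcommand{\fbs}{\mathit{fbs}}
\newcommand{\chunk}{\mathfrak{c}}
\DeclareMathOperator{\cdeg}{cdeg}

\title{Decision Trees on the Symmetric Group:\\ Matching the Boolean Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dafni, Filmus, Lifshitz, Lindzey and Vinyals proved that the standard complexity measures of Boolean functions are polynomially related on the symmetric group and on many other domains. Their exponents are larger than those known on the Boolean cube. We remove this loss in the full generality of their main theorem. For example, a Boolean function of degree $d$ on the symmetric group has a decision tree of depth at most $4d^3$, where the previous bound was $O(d^8)$. We also prove a sensitivity theorem for perfect matchings in hypergraphs.

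We then turn to the optimal exponents. For each of their measures other than block sensitivity, we show that the best exponent in a bound on decision tree complexity is the same on the symmetric group, on perfect matchings of any fixed uniformity, and on the Boolean cube. For approximate degree and for quantum query complexity this exponent is $4$.
\end{abstract}

\section{Introduction} \label{sec:intro}

The decision tree complexity $D(f)$ is the largest of the standard complexity measures of a function $f\colon \bits^n \to \bits$, and it is at most polynomial in each of the others. It is at most cubic in the block sensitivity~\cite{Nisan,BBCMW} and in the degree~\cite{Midrijanis}, and at most quartic in the approximate degree~\cite{ABKRT}.

Dafni, Filmus, Lifshitz, Lindzey and Vinyals~\cite{DFLLV} defined these measures on an abstract class of domains. The leading example is the symmetric group, where a decision tree may ask for $\pi(i)$ or for $\pi^{-1}(j)$. Their main theorem gives $D(f) = O(\bs(f)^4)$, and hence $D(f) = O(\deg(f)^8)$. The latter is still the bound listed by Filmus and Ihringer~\cite[Table 1]{FI}. The sharper arguments on the cube use monomials of maximum degree, and extending them is left open in~\cite{DFLLV}.

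Do permutations really force larger exponents? Our first result recovers the best bounds known on the cube.

\begin{theorem} \label{thm:intro-sn}
Every $f\colon S_n \to \bits$ satisfies $D(f) \leq 4\deg(f)\,\bs(f)$, as well as
\[
 D(f) \leq 4\min\bigl(\deg(f)^3,\ \bs(f)^3,\ s(f)^6\bigr), \qquad
 D(f) = O(\adeg(f)^4), \qquad D(f) = O(R(f)^{2.943}).
\]
\end{theorem}

This is a special case of Theorem~\ref{thm:main}, which has the same hypotheses as the main theorem of~\cite{DFLLV}. Sensitivity is covered under a connectivity condition that holds in all of their examples. These include perfect matchings in hypergraphs, for which their method gave no sensitivity theorem; in Theorem~\ref{thm:degree} we obtain the sharp form $\deg(f) = O(s(f)^2)$ there. We also extend the Kulkarni--Tal bound $R_0(f) = O(R(f)^2 \log R(f))$, which is the other relation asked for in~\cite{DFLLV}.

\paragraph{Optimal exponents} Given a measure $\mu$ and a family of domains, the \emph{exponent of $\mu$} is the infimum of all $a$ such that $D(f) = O(\mu(f)^a)$ throughout the family. Several of these exponents are unknown even for the cube. We show that they nevertheless do not depend on the family.

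\begin{theorem} \label{thm:intro-transfer}
Let $\mu$ be one of $\deg,\adeg,C,U,R,R_0,s,\fbs,Q,Q_E$. The exponent of $\mu$ is the same for Boolean cubes, for symmetric groups, and for the perfect matching domains $P(n;\lambda)$ with any fixed $\lambda$. It equals $2$ for $C,U,R_0$, and it equals $4$ for $\adeg,Q$.
\end{theorem}

For instance, lowering the exponent in $D(f) \leq 4\deg(f)^3$ on $S_n$ is equivalent to lowering it on the cube. Block sensitivity is the one measure for which we do not obtain such an equivalence. The table summarizes the situation on $S_n$.

\begin{center}
\begin{tabular}{l|ccl}
Measure & Bound implied by \cite{DFLLV} & New bound & True exponent \\ \hline
$C,U,R_0$ & $2$ & $2$ & $2$ \\
$\adeg,Q$ & $8$ & $4$ & $4$ \\
$\deg,Q_E$ & $8$ & $3$ & as on the cube \\
$R$ & $4$ & $2.943$ & as on the cube \\
$\fbs$ & $4$ & $3$ & as on the cube \\
$s$ & $10$ & $6$ & as on the cube \\
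$\bs$ & $4$ & $3$ & at least as on the cube
\end{tabular}
\end{center}

\paragraph{Techniques} The proof of Theorem~\ref{thm:main} follows the plan of Nisan and Smolensky (see~\cite{BdW}) and of Midrij\=anis~\cite{Midrijanis}. Polynomial representations are not unique on our domains, so we replace a monomial of maximum degree by a nonvanishing discrete derivative of maximum order. Copies of the cube inside a domain already play a central role in~\cite{DFLLV}.

For Theorem~\ref{thm:intro-transfer}, we write a permutation as a product of $13$ involutions, which can be encoded by unconstrained strings. We show that access to the factors helps a decision tree by only a constant factor. The proof adapts chain completion, a method from the study of Feistel networks~\cite{CPS,HKT}. We then pass to a binary alphabet, using a table lookup in the style of cheat sheets~\cite{ABK} and a tensor power argument in the style of Tal~\cite{Tal}.

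\paragraph{Paper organization} Section~\ref{sec:setup} recalls the framework and introduces cube degree. The general upper bounds are in Section~\ref{sec:main}, and the sharp sensitivity theorem is in Section~\ref{sec:sensitivity}. Section~\ref{sec:transfer} proves Theorem~\ref{thm:intro-transfer}. Section~\ref{sec:open} lists what remains open.

\section{Basic setup} \label{sec:setup}

The definitions are those of~\cite{DFLLV}, except for the step size and the material in Section~\ref{sec:cubes}.

\subsection{Domains}

A \emph{domain} $\X$ is a family of at least two $n$-element subsets of a finite universe, called \emph{points}. It comes with a family of \emph{queries}. These are subsets that cover the universe, and each of them meets each point in exactly one element, the \emph{answer}. A \emph{partial input} is a subset $z$ of a point, and its \emph{link} $\X_z$ is the set of points containing $z$.

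The domain is \emph{composable} if for all points $x,y_1,\ldots,y_r$ such that the sets $x \setminus y_i$ are nonempty and disjoint,
\[
 \Bigl(x \setminus \bigcup_i (x \setminus y_i)\Bigr) \cup \bigcup_i (y_i \setminus x) \in \X.
\]
All domains in this paper are composable.

\paragraph{Product domains and multislices} A string $\xi \in \Sigma^n$ is the set $\{(i,\xi_i) : i \in [n]\}$, and a query reads one letter. A multislice consists of the strings in which each letter appears a prescribed number of times.

\paragraph{Perfect matching domains} Let $\lambda = (\lambda_1,\ldots,\lambda_m)$ be positive integers with sum $k \geq 2$, and let $n \geq 2$. The vertex set $V$ is a disjoint union of parts $V_a$ of size $\lambda_a n$. A hyperedge contains $\lambda_a$ vertices of each $V_a$. The points of $P(n;\lambda)$ are the partitions of $V$ into $n$ hyperedges, and a query asks for the hyperedge containing a given vertex. Thus $S_n = P(n;1,1)$, and $P(n;2)$ is the set of perfect matchings of $K_{2n}$.

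Let $G$ be the group of permutations of $V$ preserving each part. For any two points $x,y$, some $\tau \in G$ satisfies $\tau x = y$ and fixes every vertex covered by $x \cap y$.

\subsection{Parameters}

\begin{itemize}
\item The \emph{maximum degree} $\Delta$ is the largest number of queries containing a single element.
\item A query \emph{separates} two partial inputs if it meets them in different elements. The \emph{conflict bound} $M \leq n$ is the largest integer such that any two partial inputs of size at most $M$ that no query separates lie in a common point.
\item The \emph{block sensitivity ratio} $\beta$ is the largest number such that for all points $x \neq y$ there are $r \geq \beta|x \setminus y|$ points $z_1,\ldots,z_r$ with $x \setminus z_i \subsetneq x \setminus y$ and with the sets $y \setminus z_i$ disjoint.
\item The \emph{chunk size} $\chunk$ is the minimum of $|x \setminus y|$ over points $x \neq y$.
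\item The \emph{step size} $\kappa$ is the least integer such that any two points $x,y$ are joined by a sequence $x = w_0,\ldots,w_t = y$ in $\X_{x \cap y}$ with $|w_j \setminus w_{j+1}| \leq \kappa$.
\end{itemize}

We always have $\chunk \leq \kappa \leq 1/\beta$. Indeed, in the definition of $\beta$ the sets $y \setminus z_i$ are disjoint subsets of $y \setminus x$, so one of them has size at most $1/\beta$. We step from $y$ to this $z_i$, which has a strictly larger intersection with $x$, and repeat.

By~\cite[Section 4]{DFLLV}, the domain $P(n;\lambda)$ has $\Delta = k$, $M = n$, $\beta \geq 1/k^2$ and $\chunk = 2$. It also has $\kappa = 2$, since the permutation $\tau$ above is a product of transpositions in $G$ that fix the vertices covered by $x \cap y$. In the same way, $\kappa = \chunk = 2$ for multislices, and $\kappa = \chunk = 1$ for product domains.

\subsection{Complexity measures}

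Let $f\colon \X \to \bits$. A monomial of degree $d$ is the indicator of a link $\X_z$ with $|z| = d$. This defines the degree $\deg(f)$ and the approximate degree $\adeg(f)$, with error $1/3$. The queries define the deterministic, randomized, quantum and exact quantum query complexities $D,R,Q,Q_E$. The zero-error complexity $R_0$ refers to algorithms that never err, but may give up with probability at most $2/3$.

A \emph{block} at $x$ is a set $x \setminus y$ with $f(y) \neq f(x)$. A \emph{certificate} for $x$ is a subset of $x$ meeting every block. Each of the following four measures is maximized over $x$:
\begin{itemize}
\item $C(f)$ is the least size of a certificate.
\item $\fbs(f)$ is the least total weight of a nonnegative weighting of $x$ in which every block has weight at least $1$.
\item $\bs(f)$ is the largest number of disjoint blocks.
\item $s(f)$ is the largest number of disjoint blocks of size $\chunk$.
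\end{itemize}
Finally, $U(f)$ is the least $u$ for which there is a family of certificates of size at most $u$ such that every point contains exactly one of them.

\paragraph{Known relations} From~\cite[Sections 2 and 3]{DFLLV} we use $D \leq n$ and
\begin{equation} \label{eq:known}
 \bs \leq \fbs \leq C \leq U \leq D, \qquad \bs \leq 3R, \qquad \bs \leq 6\,\adeg^2, \qquad \adeg \leq 2Q, \qquad \deg \leq 2Q_E,
\end{equation}
together with $D \leq \Delta C^2$ when $M = n$. Also $C \leq R_0$, since the answers in a successful zero-error run form a certificate. For a function $g$ on a Boolean cube we use
\begin{equation} \label{eq:cube}
 s(g) \leq \deg(g)^2, \qquad \deg(g) \leq s(g)^2, \qquad \deg(g) = O(\adeg(g)^2), \qquad \deg(g) = O(R(g)^{1.943}).
\end{equation}
These are due, in order, to Tal~\cite{Tal}, Huang~\cite{Huang}, Aaronson et al.~\cite{ABKRT}, and Kothari~\cite[Theorem 2]{Kothari}. The last one is a recent preprint, and is needed only to replace $3$ by $2.943$ in the bound involving $R$.

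\subsection{Cube degree} \label{sec:cubes}

A \emph{move} is a pair $m = (S,T) = (x \setminus y,\, y \setminus x)$, where $x \neq y$ are points. We call $S$ its \emph{source}, $T$ its \emph{target}, and $|S| = |T|$ its \emph{size}. A move can be applied at every point $w \supseteq S$. Indeed, if $w \neq x$ then $x \setminus w$ is disjoint from $S$, and composability for $x,y,w$ shows that $(w \setminus S) \cup T \in \X$.

Let $m_i = (S_i,T_i)$, for $i \in [r]$, be moves whose sources are disjoint subsets of a point $w$. By composability they span a \emph{cube} of points
\[
 w^u = \Bigl(w \setminus \bigcup_{u_i = 1} S_i\Bigr) \cup \bigcup_{u_i = 1} T_i, \qquad u \in \bits^r.
\]
All these points have $n$ elements, so the targets are disjoint from each other and from $w$. The \emph{restriction} of $f$ to the cube is $g(u) = f(w^u)$, and the \emph{derivative} of $f$ on the cube is
\[
 \partial_{m_1,\ldots,m_r} f(w) = \sum_{u \in \bits^r} (-1)^{|u|} f(w^u).
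\]
If $w' \neq w$ also contains all the sources and $m = (w \setminus w',\, w' \setminus w)$, then
\begin{equation} \label{eq:difference}
 \partial_{m_1,\ldots,m_r} f(w) - \partial_{m_1,\ldots,m_r} f(w') = \partial_{m_1,\ldots,m_r,m} f(w).
\end{equation}

The \emph{cube degree} $\cdeg(f)$ is the largest degree of a restriction of $f$. Up to sign, the coefficients of a restriction are derivatives. So for nonconstant $f$, the cube degree is also the largest dimension of a cube with nonzero derivative.

\begin{lemma} \label{lem:restriction}
If $g$ is a restriction of $f$, then $\mu(g) \leq \mu(f)$ for $\mu \in \{\deg,\adeg,D,R\}$, and $s(g) \leq \bs(f)$. If all the moves have size $\chunk$, then $s(g) \leq s(f)$.
\end{lemma}
\begin{proof}
The indicator of $e \in w^u$ is a constant, a variable $u_i$, or a negated variable. This handles $\deg$ and $\adeg$.

Consider a query whose answer at $w$ is $e$. If $e$ lies in no source, then the answer is $e$ throughout the cube. If $e \in S_i$, then the answer is $e$ when $u_i = 0$, and a fixed element of $T_i$ when $u_i = 1$. This handles $D$ and $R$.

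Finally, each sensitive coordinate $i$ of $g$ at $u$ gives the block $S_i$ or $T_i$ at $w^u$, and these blocks are disjoint.
\end{proof}

\section{Relating all measures} \label{sec:main}

This section proves the following strengthening of~\cite[Theorem 3.1]{DFLLV}.

\begin{theorem} \label{thm:main}
Let $\X$ be a composable domain with $M \geq 1$. Every $f\colon \X \to \bits$ satisfies
\[
 D(f) \leq (\Delta+1)\,\beta^{-1}\,\frac{n}{M}\, \cdeg(f)\,\bs(f).
\]
If $M = n$, or if $(\Delta\kappa + \beta^{-1})\cdeg(f)\,\bs(f) \leq M$, then
\[
 D(f) \leq \Delta\kappa \cdeg(f)\,\bs(f).
\]
Moreover, $\cdeg(f) \leq \deg(f)$, and the product $\cdeg(f)\,\bs(f)$ is bounded by each of
\[
 \deg(f)^3, \qquad \bs(f)^3, \qquad O(\adeg(f)^4), \qquad O(R(f)^{2.943}).
\]
If $\kappa = \chunk$, then the product is also at most $s(f)^6$.
\end{theorem}

The bounds for $\fbs$, $Q$ and $Q_E$ follow by \eqref{eq:known}. On $S_n$ we have $M = n$ and $\Delta\kappa = 4$, which gives Theorem~\ref{thm:intro-sn}.

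We also extend the bound of Kulkarni and Tal~\cite{KT}.

\begin{theorem} \label{thm:zero-error}
Every nonconstant Boolean function $f$ on a composable domain satisfies
\[
 R_0(f) = O\bigl(\beta^{-1} R(f)^2 \log(2R(f)/\beta)\bigr).
\]
\end{theorem}

\subsection{Main theorem}

We first show that a nonzero derivative can always be realized by small moves.

\begin{lemma} \label{lem:small-moves}
If $\X_z$ contains an $r$-dimensional cube with nonzero derivative, then it contains such a cube all of whose moves have size at most $\kappa$.
\end{lemma}
\begin{proof}
Let the cube be spanned by $m_1,\ldots,m_r$ at $w$, and let $w'$ be the result of applying $m_1$ to $w$. Join $w$ to $w'$ by a sequence $w_0,\ldots,w_t$ as in the definition of $\kappa$, with consecutive points distinct. Each $w_j$ contains $w \cap w' = w \setminus S_1$, and hence contains $z,S_2,\ldots,S_r$. Put $m'_j = (w_j \setminus w_{j+1},\, w_{j+1} \setminus w_j)$. Applying \eqref{eq:difference} and telescoping,
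\[
 \partial_{m_1,\ldots,m_r} f(w) = \partial_{m_2,\ldots,m_r} f(w_0) - \partial_{m_2,\ldots,m_r} f(w_t) = \sum_{j<t} \partial_{m'_j,m_2,\ldots,m_r} f(w_j).
\]
Some summand is nonzero, and its cube lies in $\X_z$. We have replaced $m_1$ by a small move and kept the other moves. Now do the same for $m_2,\ldots,m_r$.
\end{proof}

The next lemma is our substitute for a monomial of maximum degree.

\begin{lemma} \label{lem:maxonomial}
Suppose that $f$ is not constant on $\X_z$. Then there is a set $S$ disjoint from $z$ such that $|S| \leq \kappa\cdeg(f)$, the union $S \cup z$ is a partial input, and for every point $w \supseteq S \cup z$, the function $f$ is not constant on $\X_{w \setminus S}$.
\end{lemma}
\begin{proof}
Let $r$ be the largest dimension of a cube in $\X_z$ with nonzero derivative, so that $1 \leq r \leq \cdeg(f)$. By Lemma~\ref{lem:small-moves}, we can take this cube to be spanned at some point $w_0$ by moves $m_1,\ldots,m_r$ of size at most $\kappa$. Let $S$ be the union of their sources.

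Consider another point $w \supseteq S \cup z$. By \eqref{eq:difference}, the derivatives along $m_1,\ldots,m_r$ at $w_0$ and at $w$ differ by the derivative on an $(r+1)$-dimensional cube in $\X_z$, which vanishes. So the derivative at $w$ is nonzero too. Hence $f$ is not constant on the cube at $w$, and this cube lies in $\X_{w \setminus S}$.
\end{proof}

When $M < n$ we need to control the size of blocks. The bound in terms of $\bs$ below is~\cite[Lemma 3.4]{DFLLV}.

\begin{lemma} \label{lem:minimal-block}
Every inclusion-minimal block has size at most $\beta^{-1}\min(\cdeg(f),\bs(f))$.
\end{lemma}
\begin{proof}
Let $x \setminus y$ be a minimal block at $x$, and let $z_1,\ldots,z_r$ be as in the definition of $\beta$. The moves from $y$ to the points $z_i$ span a cube at $y$. Since $x \cap z_i \supsetneq x \cap y$, the sources avoid $x$ and each target meets $x$. Therefore $x \setminus y^u \subsetneq x \setminus y$ for all $u \neq 0$, and minimality gives $f(y^u) = f(x)$. The restriction is thus the OR of $r$ bits or its negation. It has degree $r$ and sensitivity $r$, and so $\beta|x \setminus y| \leq r \leq \min(\cdeg(f),\bs(f))$.
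\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $f$ is not constant. Write $c = \cdeg(f)$, $b = \bs(f)$ and $K = (\Delta\kappa + \beta^{-1})cb$.

Suppose first that $M = n$ or $K \leq M$. Consider the following algorithm, in which $z$ denotes the set of answers received so far. As long as $f$ is not constant on $\X_z$, take the set $S$ given by Lemma~\ref{lem:maxonomial}, and ask all queries that meet $S$. A round costs at most $\Delta\kappa c$ queries, so it suffices to show that there are at most $b$ rounds.

Assume that $b+1$ rounds take place on the input $x$. Let $z_j$ and $S_j$ be the sets used in round $j$, let $A_j \subseteq x \setminus z_j$ consist of the new answers in that round, and let $A = A_1 \cup \cdots \cup A_{b+1}$. We reach a contradiction by constructing disjoint blocks $E_1,\ldots,E_{b+1}$ at $x$. They will satisfy $E_j \cap A \subseteq A_j$ and $|E_j| \leq c/\beta$.

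Given $E_1,\ldots,E_{j-1}$, put
\[
 W = (A \setminus A_j) \cup E_1 \cup \cdots \cup E_{j-1}.
\]
Then $z_j \subseteq W \subseteq x \setminus A_j$, and both $W$ and $S_j$ have size at most $K$. Suppose that a query meets $S_j$ in $e$ and meets $W$ in $e'$. This query was asked in round $j$, and its answer was $e'$. Since $e' \notin A_j$, we have $e' \in z_j$. As $S_j \cup z_j$ is a partial input, this forces $e = e'$, contradicting $S_j \cap z_j = \emptyset$. So no query meets both $S_j$ and $W$. In particular the two sets are disjoint, and no query separates them.

By the definition of $M$, some point $w$ contains $S_j \cup W$. By Lemma~\ref{lem:maxonomial}, $f$ is not constant on $\X_{w \setminus S_j} \subseteq \X_W$. Hence some block at $x$ avoids $W$. Let $E_j$ be a minimal block inside it. Lemma~\ref{lem:minimal-block} bounds its size, and the other requirements follow from $E_j \cap W = \emptyset$.

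This proves the second inequality of the theorem. In the remaining case $K > M$, we have $D(f) \leq n \leq (n/M)K$. Since $\kappa \leq 1/\beta$, the first inequality holds in all cases.

It remains to bound $cb$. A family of $b$ disjoint blocks spans a cube whose restriction has sensitivity $b$, and so $b \leq c^2$ by \eqref{eq:cube}. By Lemma~\ref{lem:small-moves}, some restriction $g$ of degree $c$ uses only moves of size at most $\kappa$. Applying \eqref{eq:cube} and Lemma~\ref{lem:restriction} to $g$ gives
\begin{equation} \label{eq:cdeg}
\begin{gathered}
 c \leq \deg(f), \qquad c \leq b^2, \qquad c = O(\adeg(f)^2), \qquad c = O(R(f)^{1.943}), \\
 c \leq s(f)^2 \quad \text{if } \kappa = \chunk.
\end{gathered}
\end{equation}
Combine these with $b \leq c^2$, $b \leq 6\,\adeg(f)^2$ and $b \leq 3R(f)$.
\end{proof}

\subsection{Zero-error algorithms}

As in~\cite{KT}, we repeat a bounded-error algorithm until its answers form a certificate.

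\begin{proof}[Proof of Theorem~\ref{thm:zero-error}]
Let $R = R(f)$ and $\ell = 3R/\beta$. By Lemma~\ref{lem:minimal-block}, minimal blocks have size at most $\ell$. Fix an input $x$, and let $p_e$ be the probability that an optimal bounded-error algorithm receives the answer $e \in x$. Then $\sum_e p_e \leq R$.

If $f(y) \neq f(x)$, then with probability at least $1/3$ the runs on $x$ and $y$ with the same coins differ, and this requires an answer in $x \setminus y$. So every minimal block contains an element with $p_e \geq 1/(3\ell)$. These elements therefore form a certificate, and there are at most $3\ell R$ of them. With probability at least $2/3$, all of them appear in $\lceil 3\ell \ln(9\ell R) \rceil$ independent runs. We output the value of $f$ if the answers determine it, and give up otherwise.
\end{proof}

\section{Sensitivity theorem for hypergraph matchings} \label{sec:sensitivity}

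On perfect matching domains, degree and cube degree agree up to a constant factor. For $k = 2$, sensitivity theorems with better constants appear in~\cite[Section 5]{DFLLV}. The proof below does not require knowing which irreducible representations occur in the space of functions.

\begin{theorem} \label{thm:degree}
Every $f\colon P(n;\lambda) \to \bits$ satisfies $\deg(f) \leq 3k^2\cdeg(f)$. Consequently,
\[
 \deg(f) \leq 3k^2 s(f)^2 \qquad \text{and} \qquad \deg(f) = O(k^2\,\adeg(f)^2).
\]
\end{theorem}
\begin{proof}
The consequences follow from \eqref{eq:cdeg}. Let $c = \cdeg(f)$, which we may assume is positive, and let $t = 2kc+1$. If $2t > n$ then $\deg(f) \leq n \leq 3k^2c$, so assume that $2t \leq n$.

We claim that $\prod_{i=1}^t (1-\tau_i) f = 0$ for all disjoint transpositions $\tau_1,\ldots,\tau_t \in G$. The value of this function at $x$ is $\sum_u (-1)^{|u|} f(\tau^u x)$, where $\tau^u = \prod_i \tau_i^{u_i}$. If some $\tau_i$ swaps two vertices of one hyperedge of $x$, then $\tau_i x = x$ and the sum vanishes. Otherwise, regard each $\tau_i$ as an edge between two hyperedges of $x$. The resulting multigraph has $t$ edges and maximum degree at most $k$, so it has a matching $J$ of size $c+1$. Whichever of the other transpositions we apply to $x$, those in $J$ still act on disjoint pairs of hyperedges, and so span a cube. The sum is thus a signed sum of derivatives of order $c+1$, and it vanishes.

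This family of operators is closed under conjugation, so it annihilates the $G$-module generated by $f$. Consider an irreducible summand $\bigotimes_a S^{\nu^a}$ of this module, where $\nu^a$ is a partition of $|V_a|$. We use two consequences of Young's rule~\cite[Chapter 2]{Sagan}, valid for a partition $\nu$ of $N \geq 2t$:
\begin{enumerate}[(i)]
\item If $\nu_1 \leq N-t$, then the conjugate of $\nu$ dominates $(2^t,1^{N-2t})$. Hence $S^\nu$ contains a nonzero vector negated by each of $t$ given disjoint transpositions.
\item If $\nu_1 > N-t$, then $\nu$ dominates $(N-t+1,1^{t-1})$. Hence $S^\nu$ is spanned by vectors each of which is invariant under the pointwise stabilizer of some $t-1$ points.
\end{enumerate}
The claim rules out (i) for every $\nu^a$. So $f$ is a linear combination of functions each of which is invariant under the pointwise stabilizer in $G$ of a set $W$ of $m(t-1) \leq 2k^2c$ vertices. Such a function depends only on the hyperedges meeting $W$, and so has degree at most $|W|$.
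\end{proof}

\section{Optimal exponents} \label{sec:transfer}

Fix $\lambda$; implicit constants may depend on $k$. All Boolean functions in this section are nonconstant. Let
\[
 \mathcal{M} = \{\deg,\ Q_E,\ R,\ \fbs,\ s\}.
\]
We deduce Theorem~\ref{thm:intro-transfer} from the following statement.

\begin{theorem} \label{thm:transfer}
Let $a \geq 1$.
\begin{enumerate}[(a)]
\item Let $\mu \in \mathcal{M}$. If $D = O(\mu^a)$ on Boolean cubes, then $D = O(\mu^a \log^{3a}(2\mu))$ on the domains $P(n;\lambda)$.
\item Let $\mu$ be $\bs$ or any measure in Theorem~\ref{thm:intro-transfer}. If $D = O(\mu^a)$ on the domains $P(n;\lambda)$, then $D = O(\mu^a)$ on Boolean cubes.
\end{enumerate}
\end{theorem}

\subsection{From matchings to product domains}

Let $f$ be a Boolean function on $\X = P(n;\lambda)$. Fix a point $x_0$, and let $L = 13$. We define a function $h$ on a product domain. Its input $\xi$ has a \emph{cell} for each $(\ell,v,i) \in [L] \times V \times \{1,2\}$, and each cell holds a vertex.

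Two distinct vertices $v,w$ in the same part are \emph{paired in layer $\ell$} if both cells $(\ell,v,\cdot)$ hold $w$ and both cells $(\ell,w,\cdot)$ hold $v$. Let $\iota_\ell \in G$ be the involution that swaps all these pairs, and define
\[
 \Phi(\xi) = \iota_L \cdots \iota_1 x_0, \qquad h = f \circ \Phi.
\]
Every sequence of involutions in $G$ (we allow the identity) arises from its \emph{standard encoding}, in which both cells $(\ell,v,\cdot)$ hold $\iota_\ell(v)$.

\begin{lemma} \label{lem:local}
We have $\mu(h) = O(\mu(f))$ for all $\mu \in \mathcal{M} \cup \{D\}$.
\end{lemma}
\begin{proof}
We can find $\iota_\ell(v)$ by reading four cells. To find the hyperedge of $\Phi(\xi)$ containing $v$, follow $v$ back to a hyperedge of $x_0$, and then follow the other vertices of that hyperedge forward. This reads at most $p = 4Lk$ cells, which proves the lemma for $D,\deg,R,Q_E$.

Now fix $\xi$, and let $x = \Phi(\xi)$. For each $e \in x$ there is a set $N_e$ of at most $p$ cells whose contents force $e$ to belong to the image under $\Phi$. Given an optimal weighting of $x$, add the weight of each $e$ to every cell of $N_e$. This shows that $\fbs(h) \leq p \cdot \fbs(f)$.

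Changing one cell $(\ell,v,i)$ can create or destroy only one pair, namely the one formed by $v$ and the content of its other cell in layer $\ell$. So it changes $\iota_L \cdots \iota_1$ by at most a transposition. Hence every sensitive cell yields a block of size $2$ at $x$. This block contains $e$ only if the cell lies in $N_e$, so each block meets fewer than $2p$ others. Choosing disjoint blocks greedily gives $s(h) \leq 2p \cdot s(f)$.
\end{proof}

\begin{lemma} \label{lem:certificate}
We have $C(f) \leq D(h)$.
\end{lemma}
\begin{proof}
A cycle is a product of two involutions of its support. So every element of $G$ is a product of two involutions in $G$ that fix its fixed points. Given $x$, write $x = \iota_2\iota_1 x_0$, and let $\xi$ be the standard encoding of $\iota_1,\iota_2$ followed by identities. Take a certificate for $h$ at $\xi$ with at most $D(h)$ cells $(\ell,v,i)$, and let $z$ be the set of hyperedges of $x$ containing the corresponding vertices $v$.

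If $y \supseteq z$, then $y = \iota_4\iota_3 x$ for involutions fixing all vertices covered by $z$. Encoding them in layers $3$ and $4$ changes no cell of the certificate, and so $f(y) = f(x)$.
\end{proof}

The following simulation is the main step.

\begin{lemma} \label{lem:simulation}
We have $D(f) \leq 390k \cdot D(h)$.
\end{lemma}
\begin{proof}
Let $T = D(h)$. Since $D(f) \leq n$, we may assume that $n \geq 390kT$. We compute $f(x)$ with at most $T$ queries by running an optimal tree for $h$, and choosing the contents of the cells as it reads them. All free choices below are made according to a fixed rule.

\paragraph{The target permutation} We maintain a partial injection $\sigma$ on $V$ that preserves parts. It maps some hyperedges of $x_0$ onto hyperedges of $x$, and is undefined elsewhere. One query to $x$ suffices to define $\sigma(u)$ or $\sigma^{-1}(v)$ for a given vertex. For $\sigma(u)$, query any vertex outside the range of $\sigma$, and map the hyperedge of $x_0$ containing $u$ onto the answer. For $\sigma^{-1}(v)$, query $v$, and map any unused hyperedge of $x_0$ onto the answer.

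\paragraph{Chains} We also maintain a multigraph on $V$. It starts empty, and its edges are never removed. Each edge lies within a part and has a color in $[L]$. The edges at a vertex $v$ have distinct colors, and the set $I(v)$ of these colors is always an \emph{interval} of integers. We call $v$ \emph{fresh} if $I(v) = \emptyset$.

An edge $\{v,w\}$ of color $\ell$ defines two arcs on $V \times \{0,\ldots,L\}$, namely
\[
 (v,\ell-1) \to (w,\ell) \qquad \text{and} \qquad (w,\ell-1) \to (v,\ell).
\]
We refer to the second coordinate as the \emph{level}. The arcs form disjoint paths. A \emph{chain} is a maximal path with at least one arc. It is \emph{complete} if it has $L$ arcs, and \emph{long} if it is incomplete and has at least four arcs.

We add an edge $\{v,w\}$ of color $\ell$ only when $v$ is fresh or $\max I(v) = \ell-1$, and $w$ is fresh or $\min I(w) = \ell+1$. This preserves the interval property. The first arc above connects the chain ending at $(v,\ell-1)$, if there is one, to the chain starting at $(w,\ell)$, if there is one. The second arc forms a chain \emph{by itself}, because $\ell-1 \notin I(w)$ and $\ell+1 \notin I(v)$.

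If a chain ends at $(v,\ell)$ with $\ell < L$, then $\max I(v) = \ell$. If a chain starts at $(w,\ell)$ with $\ell > 0$, then $\min I(w) = \ell+1$. So as long as fresh vertices are available, we have the following operations.
\begin{itemize}
\item \emph{Extend} a chain by one arc, at an end whose level is neither $0$ nor $L$, using an edge to a fresh vertex.
\item \emph{Join} a chain ending at level $\ell$ to a chain in the same part starting at level $\ell' > \ell$. To do so, extend the first chain to level $\ell'-1$, and add an edge of color $\ell'$ between the two ends. These are distinct vertices, since their intervals differ.
\item \emph{Open} color $\ell$ at $v$. If $\ell \in I(v)$, do nothing. If $v$ is fresh, add an edge of color $\ell$ to another fresh vertex. Otherwise, enlarge $I(v)$ one color at a time until it reaches $\ell$, each time using an edge to a fresh vertex.
\end{itemize}
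Extending and joining leave all other chains unchanged, and create only chains with one arc. In an opening, the first new edge lengthens at most one existing chain by one arc, and each later edge lengthens the one-arc chain created by the edge before it. Thus:
\begin{equation} \label{eq:opening}
 \parbox{0.8\textwidth}{An opening lengthens at most one existing chain, by one arc, and all the chains it creates have at most two arcs.}
\end{equation}

\paragraph{The simulation} We maintain two invariants between operations on behalf of the tree. First, a complete chain starting at $(u,0)$ ends at $(\sigma(u),L)$. Second, there is at most one long chain, and it has exactly four arcs.

When the tree reads a cell $(\ell,v,i)$, we serve the \emph{request} $(\ell,v)$. This means opening color $\ell$ at $v$, and then performing repairs, described next, until no long chain remains. We then answer with the neighbor of $v$ along color $\ell$. Each request starts with no long chain, so by \eqref{eq:opening} its opening preserves the invariants. At the end we output the value returned by the tree.

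\paragraph{Repairs} Let the long chain $\gamma$ run from level $j$ to level $j+4$. Since $j + (L-j-4) = 9$, one of these two summands is at most $4$. We assume that $j \leq 4$. The other case is symmetric, with the levels reversed and $\sigma^{-1}$ in place of $\sigma$. The repair has three steps:
\begin{enumerate}
\item Extend $\gamma$ backward until it starts at some $(u,0)$, and find $v = \sigma(u)$.
\item Open color $L$ at $v$, and let $\gamma'$ be the chain ending at $(v,L)$.
\item Join $\gamma$ to $\gamma'$.
\end{enumerate}
We check that step~3 is possible. After step~2, $\gamma$ ends at level at most $j+5 \leq 9$. The chain $\gamma'$ is incomplete, since a complete chain ending at $(v,L)$ would have to start at $(u,0)$. If step~2 did nothing, then $\gamma' \neq \gamma$ is not long. Otherwise $\gamma'$ is a single new arc. In both cases $\gamma'$ starts at level at least $L-3 = 10$, as required.

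The repair completes $\gamma$ in agreement with $\sigma$. By \eqref{eq:opening}, at most one other chain has gained an arc, and all new chains have at most two arcs. So both invariants are preserved.

\paragraph{Counting} Let $\Psi$ be the sum of $\max(0,|\gamma|-2)$ over all incomplete chains $\gamma$, where $|\gamma|$ is the number of arcs. The opening at the start of a request increases $\Psi$ by at most $1$. A repair removes a term equal to $2$ and adds at most $1$. Since a repair starts only when $\Psi \geq 2$, at most $t$ repairs are started during $t$ requests. Each repair makes at most one query to $x$, so the simulation makes at most $T$ queries.

An opening adds at most $L$ edges, and a repair adds at most $2L$ edges. So $t$ requests add at most $39t$ edges, which touch at most $78t$ vertices. Every part has at least $n \geq 78 \cdot 5kT$ vertices. Hence fresh vertices remain available throughout the first $5kT$ requests.

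\paragraph{Correctness} By Lemma~\ref{lem:certificate}, $x$ has a certificate $z$ with $|z| \leq T$. For the analysis only, continue serving requests after the tree halts. For each vertex $v$ covered by $z$, follow the chain ending at $(v,L)$ backward, with four requests of colors $L,\ldots,L-3$. That chain then has at least four arcs and is not long, so it is complete. The total number of requests is at most $T + 4kT \leq 5kT$.

Let $\iota_\ell$ swap the endpoints of the edges of color $\ell$ in the final multigraph, and let $\xi$ be the standard encoding of $\iota_1,\ldots,\iota_L$. It agrees with all answers given to the tree, so our output is $f(\Phi(\xi))$. By the first invariant, $\iota_L \cdots \iota_1$ maps $\sigma^{-1}(e) \in x_0$ onto $e$ for every $e \in z$. Therefore $\Phi(\xi) \supseteq z$, and the output equals $f(x)$.
\end{proof}

\subsection{From product domains to the cube}

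Writing letters in binary costs the logarithm of the alphabet size, which can be far larger than $D(h)$. We therefore compose first, and pay this cost only once.

This requires functions $F$ on product domains with values in a finite set $\Sigma$. For these, $\deg(F)$ is the largest degree of the indicator of a value, and the other measures in $\mathcal{M}$ are defined as before. We write $F \circ F'$ for $F$ applied to copies of $F'$ on disjoint inputs. For nonconstant $F,F'$ and $\mu \in \mathcal{M}$,
\begin{equation} \label{eq:composition}
 \mu(F \circ F') = O\bigl(\mu(F)\,\mu(F') \log(2\mu(F))\bigr),
\end{equation}
with an absolute constant. For $\deg$, substitute polynomials. For $\fbs$, multiply weights. For $s$, a sensitive coordinate must be sensitive for its copy of $F'$, and that copy must be sensitive for $F$. For $Q_E$, run and then undo the inner algorithm for each outer query. Only $R$ needs the logarithm, which pays for reducing the inner error by a plurality vote.

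We call $F$ \emph{$d$-hiding} if an adversary can answer any $d-1$ adaptive queries so that every value in $\Sigma$ is still attained by some consistent input. A Boolean function $g$ is $d$-hiding exactly when $D(g) \geq d$.

\begin{lemma} \label{lem:hiding}
If $F$ is $d$-hiding and $F'$ is $d'$-hiding, then $F \circ F'$ is $dd'$-hiding.
\end{lemma}
\begin{proof}
Answer the first $d'-1$ queries to each copy of $F'$ using its adversary. When a copy is queried for the $d'$th time, obtain a letter from the adversary for $F$, and fix the input of that copy consistently so that it produces this letter. After $dd'-1$ queries, at most $d-1$ copies are fixed, and each of the others can still produce any letter.
\end{proof}

\begin{lemma} \label{lem:alphabet}
Let $\mu \in \mathcal{M}$, and suppose that $D = O(\mu^a)$ on Boolean cubes. If $h\colon \Sigma^N \to \bits$ has $d = D(h) \geq 2$, then $d \leq (c_0 r^3 \mu(h))^a$, where $r = \lceil \log_2 d \rceil$ and $c_0$ is an absolute constant.
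\end{lemma}
\begin{proof}
Define a function $H$ with values in $\Sigma$ as follows. Its input consists of $r$ inputs $\xi^1,\ldots,\xi^r$ to $h$, and a table of $2^r$ letters indexed by $\bits^r$. Its value is the entry at the address $(h(\xi^1),\ldots,h(\xi^r))$.

The function $H$ is $d$-hiding. Indeed, use the adversary for $h$ on each $\xi^i$, and answer queries to the table arbitrarily. After $d-1$ queries every address is still possible, and some entry is unread because $2^r \geq d$.

For $\mu \neq R$ we have $\mu(H) \leq r\mu(h)+1$. For degree, this is because the indicator of a letter is a sum over addresses, in which each term is a product of $r$ factors $h$ or $1-h$ and one table indicator. For the other measures, treat the $r$ copies separately and add the addressed entry. For $R$, error reduction costs a further factor $O(\log 2r)$. So $\mu(H) = O(r^2\mu(h))$ in all cases. Also $\mu(H) \leq D(H) \leq rd+1$, so $\log(2\mu(H)) = O(r)$. By \eqref{eq:composition}, every nonconstant $F'$ satisfies
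\[
 \mu(H \circ F') \leq c_0 r^3 \mu(h)\,\mu(F').
\]

Let $F_0\colon \bits^b \to \Sigma$ be a surjection. It is $1$-hiding, and $\mu(F_0) \leq b$. Put $F_{t+1} = H \circ F_t$, and let $g_t$ be $F_t$ followed by a surjection $\Sigma \to \bits$. Then $g_t$ is a Boolean function on a Boolean cube. Lemma~\ref{lem:hiding} gives $D(g_t) \geq d^t$, while $\mu(g_t) \leq b\,(c_0 r^3\mu(h))^t$. Apply the hypothesis to $g_t$, take $t$th roots, and let $t \to \infty$.
\end{proof}

\subsection{From the cube to matchings}

The reverse direction is an embedding. Byramji~\cite{Byramji} gave a similar one for the balanced slice. Let $\bs_2(g)$ be the block sensitivity of $g$ when only blocks of size at most $2$ are allowed.

\begin{lemma} \label{lem:embedding}
For every $g\colon \bits^N \to \bits$ there is $f\colon P(2N;\lambda) \to \bits$ such that $D(f) \geq D(g)$, $s(f) \leq \bs_2(g)$, and $\mu(f) \leq 2\mu(g)$ for each of the other measures $\mu$.
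\end{lemma}
\begin{proof}
Fix a point $x_0 = \{e_1,e'_1,\ldots,e_N,e'_N\}$ and vertices $v_i \in e_i$. Let $u_i(x) = 1$ if $e_i \notin x$, and $u_i(x) = 0$ otherwise. Define $f(x) = g(u(x))$. Swapping $v_i$ with a vertex of $e'_i$ in the same part is a move at $x_0$. These $N$ moves span a cube on which $f$ restricts to $g$, so $D(f) \geq D(g)$ by Lemma~\ref{lem:restriction}.

The bit $u_i$ has degree $1$, and is determined by the query at $v_i$. This handles the degrees and the query complexities. For $C$ and $U$, replace each bit $u_i$ of a certificate by the answer at $v_i$; an unambiguous family stays unambiguous. If $u_i(y) \neq u_i(x)$, then the answer at $v_i$ on input $x$ lies in $x \setminus y$. So disjoint blocks for $f$ give disjoint blocks for $g$, and a weighting for $g$ gives one for $f$. This handles $\bs$ and $\fbs$.

Finally, if $|x \setminus y| = 2$, then the hyperedges in $x \mathbin{\triangle} y$ cover $2k$ vertices. They include at most two of the $e_i$, so at most two bits change.
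\end{proof}

\subsection{Proof of the transfer theorem}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
(a) Given $f$, construct $h$ as above, and let $d = D(h)$. Lemma~\ref{lem:simulation} gives $D(f) = O(d)$, so we may assume that $d \geq 2$. Lemma~\ref{lem:local} gives $\mu(h) = O(\mu(f))$ and $d = O(D(f))$. By Theorem~\ref{thm:main}, $D(f)$ is at most polynomial in $\mu(f)$, and so $\log d = O(\log(2\mu(f)))$. Now apply Lemma~\ref{lem:alphabet}.

(b) For $\mu \neq s$ this follows at once from Lemma~\ref{lem:embedding}. For $\mu = s$, the lemma gives $D = O(\bs_2^a)$ on cubes. Let $g\colon \bits^N \to \bits$, and define $g_1 = g$ and $g_t = g \circ g_{t-1}$. Then $s(g_t) \leq s(g)^t$, and $D(g_t) \geq D(g)^t$ by Lemma~\ref{lem:hiding}.

Consider disjoint blocks of size at most $2$ at some input of $g_t$. At most $s(g)\,\bs_2(g_{t-1})$ of them change the value of exactly one copy of $g_{t-1}$. Each of the others consists of two bits that are sensitive for their own copies, so there are at most $N s(g)^{t-1}$ of those. By induction, $\bs_2(g_t) \leq tN s(g)^{t-1}$. Thus $D(g)^t = O\bigl((tN s(g)^{t-1})^a\bigr)$, and letting $t \to \infty$ gives $D(g) \leq s(g)^a$.
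\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-transfer}]
For $\mu \in \mathcal{M}$, combine the two parts of Theorem~\ref{thm:transfer}.

For the other five measures, part (b) shows that the exponent on cubes is at most the exponent on $P(n;\lambda)$. The latter is at most $2$ for $C,U,R_0$, since $D \leq kC^2$ and $C \leq \min(U,R_0)$. It is at most $4$ for $\adeg,Q$ by Theorem~\ref{thm:main}.

These values are attained on cubes. The AND of $t$ disjoint ORs of $t$ bits has $C = t$ and $D = t^2$. There are families of unbounded complexity with $D \geq U^{2-o(1)}$~\cite{AKK}, with $D \geq R_0^{2-o(1)}$~\cite{ABBLSS}, and with $D \geq Q^{4-o(1)}$~\cite{ABBLSS}. The last family also works for $\adeg$, because $\adeg \leq 2Q$.
\end{proof}

\section{Open questions} \label{sec:open}

\paragraph{Block sensitivity} The exponent of $\bs$ on $S_n$ lies between its value on the cube and $3$. We have not shown that it equals the value on the cube. The obstacle is that disjoint blocks for $f \circ \Phi$ can give overlapping blocks for $f$, which is harmless for $\fbs$ but not for $\bs$.

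\paragraph{Other upper bounds} Theorem~\ref{thm:transfer} transfers upper bounds on $D$. Do upper bounds on $R$ and $Q$ transfer as well? The input built in Lemma~\ref{lem:simulation} depends on the queries of the algorithm, so the proof does not apply to algorithms that may err.

\paragraph{Multislices} Theorem~\ref{thm:main} applies to multislices, but Theorem~\ref{thm:transfer} is proved only for perfect matching domains. Our simulation would need to locate a coordinate holding a given letter, and a single query cannot do that.

\begin{thebibliography}{99}

\bibitem{ABK} S.~Aaronson, S.~Ben-David and R.~Kothari. Separations in query complexity using cheat sheets. STOC 2016.

\bibitem{ABKRT} S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao and A.~Tal. Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem. STOC 2021.

\bibitem{ABBLSS} A.~Ambainis, K.~Balodis, A.~Belovs, T.~Lee, M.~Santha and J.~Smotrovs. Separations in query complexity based on pointer functions. \emph{J. ACM} 64(5), 2017.

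\bibitem{AKK} A.~Ambainis, M.~Kokainis and R.~Kothari. Nearly optimal separations between communication (or query) complexity and partitions. CCC 2016.

\bibitem{BBCMW} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de~Wolf. Quantum lower bounds by polynomials. \emph{J. ACM} 48(4), 2001.

\bibitem{BdW} H.~Buhrman and R.~de~Wolf. Complexity measures and decision tree complexity: a survey. \emph{Theoret. Comput. Sci.} 288(1), 2002.

\bibitem{Byramji} F.~Byramji. Query complexity of Boolean functions on slices. arXiv:2211.16402, 2022.

\bibitem{CPS} J.-S.~Coron, J.~Patarin and Y.~Seurin. The random oracle model and the ideal cipher model are equivalent. CRYPTO 2008.

\bibitem{DFLLV} N.~Dafni, Y.~Filmus, N.~Lifshitz, N.~Lindzey and M.~Vinyals. Complexity measures on the symmetric group and beyond. ITCS 2021; \emph{Combinatorial Theory} 6(2), 2026. Numbering refers to the October 2020 version, arXiv:2010.07405.

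\bibitem{FI} Y.~Filmus and F.~Ihringer. The structure of low degree Boolean functions on Grassmann graphs. arXiv:2612.11396, 2026.

\bibitem{HKT} T.~Holenstein, R.~K\"unzler and S.~Tessaro. Equivalence of the random oracle model and the ideal cipher model, revisited. STOC 2011; arXiv:1011.1264.

\bibitem{Huang} H.~Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Ann. of Math.} 190(3), 2019.

\bibitem{Kothari} R.~Kothari. Deterministic vs.\ randomized query complexity. arXiv:2612.04325, 2026.

\bibitem{KT} R.~Kulkarni and A.~Tal. On fractional block sensitivity. \emph{Chicago J. Theoret. Comput. Sci.}, 2016.

\bibitem{Midrijanis} G.~Midrij\=anis. Exact quantum query complexity for total Boolean functions. arXiv:quant-ph/0403168, 2004.

\bibitem{Nisan} N.~Nisan. CREW PRAMs and decision trees. \emph{SIAM J. Comput.} 20(6), 1991.

\bibitem{Sagan} B.~Sagan. \emph{The Symmetric Group}, second edition. Springer, 2001.

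\bibitem{Tal} A.~Tal. Properties and applications of Boolean function composition. ITCS 2013.

\end{thebibliography}

\end{document}
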